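# Exactly Commuting Characteristic Polynomials and Maximal Commutative Families of the Elliptic Gaudin Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubtsov, Silantyev and Talalaev showed that the coefficients of the characteristic polynomial of a quantizable dynamical elliptic $\mathfrak{gl}_n$ $L$-operator commute modulo Cartan elements. We remove both restrictions. Their theorem holds for every solution of the $rLL$-relations, which proves their conjecture. An explicit correction by Cartan terms makes the coefficients commute exactly, and the same is true for the elliptic quantum group. For the Gaudin model with poles of any order, the original and the corrected families generate maximal commutative polynomial subalgebras. With three or more simple poles, no exactly commuting correction can preserve weights.

## 1 Introduction

The Gaudin model is a system of spins attached to points of a curve. The differential operator generating its Hamiltonians links it with the geometric Langlands correspondence. For $\mathfrak{gl}_n$ and a rational curve this operator is Talalaev's determinant [15]. On an elliptic curve the model acquires dynamical parameters $\lambda_1,\dots,\lambda_n$, and Rubtsov, Silantyev and Talalaev [13] found the generating operator
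$$Q(u,\partial_u)=\det\big(\partial_u-\widehat D_\lambda+\mathcal L(u;\lambda)\big)=\sum_{m=0}^n s_m(u)\,\partial_u^{\,n-m}.\tag{1.1}$$
Their main theorem assumes that $\mathcal L$ is the limit of an $L$-operator of Felder's elliptic quantum group [5]. It states that the $s_m(u)$ commute with the Cartan elements $h_k$, and commute with each other modulo the left ideal generated by the $h_k$. They conjectured the same for an arbitrary representation of the loop algebra, and proved this for $n=2$. Their theorem produces commuting operators on the zero weight subspace, where these operators were later studied in [16].

We prove the following.

1. No quantization of $\mathcal L$ is needed (Theorem 3.2). In particular, the conjecture holds for all $n$ (Corollary 4.1).
2. There are explicit $\hat s_m(u)$, congruent to $s_m(u)$ modulo the Cartan ideal, which commute exactly (Theorem 3.3). They give commuting operators on the whole space of states. The same holds for the elliptic quantum group (Theorem 2.4).
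3. For the Gaudin model with poles of any order, each of the two families generates a polynomial algebra equal to its own centralizer (Theorem 4.4).
4. The strongest conceivable statement, that the corrected elements can be chosen to commute both with each other and with the $h_k$, is false (Theorem 4.7).

Our strategy is to add one oscillator site which absorbs the weight. Modules with one-dimensional weight spaces were used for Calogero–Moser systems in [3]. The oscillator $L$-operator is known in other normalizations [6, 8, 1], and the added site is related to the vertex-face and Hecke correspondences of [4, 9].

Maximality theorems in the rational case are in [11, 14]. Our proof combines the Hitchin description of the model [2, 10] with a version of the codimension two criterion of [12]. The use of closed forms on the fibres in Theorem 4.7 is in the spirit of [7].

The paper is organized as follows. Subsection 2.1 states the results of [13] that we use. Subsection 2.2 treats the oscillator $L$-operator, and Subsection 2.3 constructs exactly commuting transfer matrices. Subsections 3.1–3.3 deal with arbitrary classical $L$-operators. Subsection 4.1 introduces the Gaudin model, Subsections 4.2 and 4.3 prove maximality, and Subsection 4.4 gives the obstruction to preserving weights.

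## 2 Elliptic quantum groups and exactly commuting families

Throughout, $n\ge2$, $\Gamma=\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau>0$, and $\theta$ is the odd theta function with $\theta'(0)=1$. Put
$$\zeta(u)=\frac{\theta'(u)}{\theta(u)},\qquad \phi(u,y)=\frac{\theta(u+y)}{\theta(u)\theta(y)},\qquad q(y)=\frac{\theta(y-\hbar)}{\theta(y)}.$$
These functions are $1$-periodic. Under $y\mapsto y+\tau$ the functions $\phi(u,y)$ and $q(y)$ acquire the multipliers $e^{-2\pi iu}$ and $e^{2\pi i\hbar}$.

Let $e_i$ be the standard basis of $\mathbb C^n$ and $E_{ij}$ the matrix units. Write $\lambda_{ij}=\lambda_i-\lambda_j$ and $\widehat D_\lambda=\sum_kE_{kk}\partial_{\lambda_k}$. Determinants are column determinants:
$$\det M=\sum_{\sigma\in S_n}(-1)^\sigma M_{\sigma(1)1}\cdots M_{\sigma(n)n}.$$
Let $\mathbb A$ be the field of meromorphic functions of $\lambda\in\mathbb C^n$. When spectral parameters are present, coefficients are meromorphic in all variables, and we keep the same names for the algebras.

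### 2.1 Dynamical $RLL$-relations

Felder's $R$-matrix is
$$R(u;\lambda)=\theta(\hbar)\phi(u,\hbar)\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}\Big(q(\lambda_{ji})E_{ii}\otimes E_{jj}+\theta(\hbar)\phi(u,\lambda_{ji})E_{ij}\otimes E_{ji}\Big).$$
As in [13], $\hbar$ is formal. Algebras over $\mathbb C[[\hbar]]$ and their tensor products are $\hbar$-adically completed.

Let $\mathfrak R$ be such an algebra, with commuting *Cartan elements* $h_1,\dots,h_n$ spanning a space $\mathfrak h$. Put $\mathfrak A=\mathfrak R\otimes\mathbb A[\partial_\lambda]$. An element $a$ has *weight* $\nu$ if $[h_k,a]=\nu_ka$ for all $k$.

An *$L$-operator* is an invertible matrix $L(u;\lambda)$ over $\mathfrak R$ such that $L_{ij}$ has weight $e_j-e_i$ and $L_D(u)=e^{-\hbar\widehat D_\lambda}L(u;\lambda)$ satisfies
$$R(u-v;\lambda)L_D^{(1)}(u)L_D^{(2)}(v)=L_D^{(2)}(v)L_D^{(1)}(u)R(u-v;\lambda+\hbar h).\tag{2.1}$$
Its transfer matrices $t_m(u)$ are defined by
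$$\det\big(1-L_D(u)e^{\hbar\partial_u}\big)=\sum_{m=0}^n(-1)^mt_m(u)e^{m\hbar\partial_u}.$$

**Theorem 2.1** ([13, Subsections 2.1, 2.3, 2.4]).

(a) *If $L_1,L_2$ are $L$-operators over $\mathfrak R_1,\mathfrak R_2$ with Cartan elements $h^1,h^2$, then $L_2(u;\lambda)L_1(u;\lambda+\hbar h^2)$ is an $L$-operator over $\mathfrak R_1\otimes\mathfrak R_2$ with Cartan elements $h^1+h^2$.*

(b) *For every $L$-operator, $[h_k,t_m(u)]=0$ and $[t_m(u),t_l(v)]\in\mathfrak A\mathfrak h$.*

### 2.2 The oscillator $L$-operator

Let $\vartheta_k=x_k\,\partial/\partial x_k$. Let $\mathcal W$ be the algebra spanned by the operators $x^\nu f(\vartheta)$, where $f$ is a polynomial, $\nu\in\mathbb Z^n$ and $\sum_k\nu_k=0$. Set
$$k_{ij}(u;\lambda,\mu)=\phi(u,\mu_j-\lambda_i)\,g_j(\lambda,\mu),\qquad g_j(\lambda,\mu)=\frac{\prod_l\theta(\mu_j-\lambda_l)}{\prod_{l\ne j}\theta(\mu_j-\mu_l)}.$$
The function $k_{ij}$ is regular at $\mu=\lambda$, where it equals $\delta_{ij}$.

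**Lemma 2.2.** *The matrix with entries $K_{ij}(u;\lambda)=x_jx_i^{-1}k_{ij}(u;\lambda,\lambda+\hbar\vartheta)$ is an $L$-operator over $\mathcal W[[\hbar]]$ with Cartan elements $\vartheta_k$. It equals $1$ modulo the left ideal generated by the $\vartheta_k$.*

*Proof.* Only (2.1) needs proof. Put $\mu=\lambda+\hbar\vartheta$ and $S_{ij}=e^{-\hbar\partial_{\lambda_i}}x_jx_i^{-1}$, so that
$$f(\lambda,\mu)S_{ij}=S_{ij}f(\lambda+\hbar e_i,\mu+\hbar e_j).$$
Consider the entry of (2.1) in row $(i,a)$ and column $(j,b)$. All its terms contain the same product $S_{ij}S_{ab}$, which commutes with $\lambda_{ia}$. Cancelling this product on the left leaves
$$\begin{aligned}&\sum_{i',a'}R^{ia}_{i'a'}(u-v;\lambda)\,k_{i'j}(u;\lambda+\hbar e_{a'},\mu+\hbar e_b)\,k_{a'b}(v;\lambda,\mu)\\&\quad=\sum_{j',b'}k_{ab'}(v;\lambda+\hbar e_i,\mu+\hbar e_{j'})\,k_{ij'}(u;\lambda,\mu)\,R^{j'b'}_{jb}(u-v;\mu),\end{aligned}\tag{2.2}$$
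where upper indices label rows. We prove this for generic complex values of all variables. Define
$$\begin{aligned}F_{ia}(y,z)&=\phi(u,y-\lambda_i-\hbar\delta_{ia})\,\phi(v,z-\lambda_a)\,q(y-\lambda_a),\\ G_{ia}(y,z)&=\phi(u,y-\lambda_i)\,\phi(v,z-\lambda_a-\hbar\delta_{ia})\,q(z-\lambda_i).\end{aligned}$$
We claim that
$$\sum_{i',a'}R^{ia}_{i'a'}(u-v;\lambda)F_{i'a'}(y,z)=q(y-z)G_{ia}(y,z)+\theta(\hbar)\phi(u-v,y-z)G_{ia}(z,y).\tag{2.3}$$
For $j\ne b$, relation (2.2) is (2.3) at $(y,z)=(\mu_j,\mu_b)$, multiplied by $g_jg_b/q(\mu_j-\mu_b)$. For $j=b$, it is (2.3) at $(\mu_j+\hbar,\mu_j)$, multiplied by $g_j(\lambda,\mu+\hbar e_j)g_j(\lambda,\mu)$.

Let $\Delta(y)$ be the difference of the two sides of (2.3). It has multiplier $e^{-2\pi i(u-\hbar)}$ and no pole at $y=z$. If $i\ne a$, its residue at $y=\lambda_a$ is $\theta(\hbar)q(\lambda_{ai})$ times
$$\phi(u-v,\lambda_{ai})\phi(v,z-\lambda_i)-\phi(u,\lambda_{ai})\phi(v,z-\lambda_a)-\phi(u-v,\lambda_a-z)\phi(u,z-\lambda_i).$$
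This expression is entire in $z$ with multiplier $e^{-2\pi iv}$, so it vanishes. If $i=a$, the poles at $y=\lambda_i+\hbar$ are cancelled by the zeros of $q$.

In both cases $\Delta$ has at most a simple pole at $\lambda_i$ and no others modulo $\Gamma$. Hence it is a multiple of $\phi(u-\hbar,y-\lambda_i)$, and one evaluation suffices. If $i\ne a$, both sides of (2.3) equal $\phi(u,\hbar)\phi(v,z-\lambda_a)$ at $y=\lambda_i+\hbar$. If $i=a$, they agree at $y=z+\hbar$, because $F_{ii}(z+\hbar,z)=G_{ii}(z,z+\hbar)$. Thus $\Delta=0$. ∎

### 2.3 Exactly commuting families

Put $\mathfrak A'=\mathfrak A\otimes\mathcal W$ and $h'_k=h_k+\vartheta_k$. Define a continuous linear map
$$\varepsilon:\mathfrak A'\to\mathfrak A,\qquad \varepsilon\big(a\,x^\nu f(\vartheta)\big)=a\,f(-h)\quad(a\in\mathfrak A).$$

**Lemma 2.3.** *We have $\varepsilon(\mathfrak A'h_k')=0$ and $\varepsilon(\mathfrak A'\vartheta_k)\subset\mathfrak A\mathfrak h$. If $Y$ commutes with all $h'_k$, then $\varepsilon(XY)=\varepsilon(X)\varepsilon(Y)$ for every $X$.*

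*Proof.* The first two claims follow from the definition. An element commutes with all $h'_k$ exactly when it is a sum of terms $bx^{-\nu}g(\vartheta)$ with $b$ of weight $\nu$. For such a term,
$$\varepsilon\big(ax^\mu f(\vartheta)\cdot bx^{-\nu}g(\vartheta)\big)=ab\,f(-h-\nu)g(-h)=af(-h)\cdot bg(-h).\qquad∎$$

Fix $w\in\mathbb C$. By Theorem 2.1(a) and Lemma 2.2,
$$L'(u;\lambda)=L(u;\lambda)K(u-w;\lambda+\hbar h)$$
is an $L$-operator with Cartan elements $h'_k$. Let $t'_m(u)$ be its transfer matrices.

**Theorem 2.4.** *For every $L$-operator, the functions $\hat t_m(u)=\varepsilon(t'_m(u))$ satisfy*
$$[\hat t_m(u),\hat t_l(v)]=0,\qquad \hat t_m(u)\equiv t_m(u)\pmod{\mathfrak A\mathfrak h}.$$

*Proof.* Theorem 2.1(b) for $L'$ and Lemma 2.3 give
$$[\hat t_m(u),\hat t_l(v)]=\varepsilon\big([t'_m(u),t'_l(v)]\big)=0.$$
The left ideal $\sum_k\mathfrak A'\vartheta_k$ is stable under right multiplication by $\mathfrak A$, and $L'\equiv L$ modulo this ideal. Hence $t'_m\equiv t_m$ modulo it. Applying $\varepsilon$ gives the congruence. ∎

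For example,
$$\hat t_1(u)=\operatorname{tr}\big(L_D(u)\,k(u-w;\lambda+\hbar h,\lambda)\big).$$
So the correction is a twist of the boundary condition, and the twist is trivial at weight zero.

## 3 Characteristic polynomial of an arbitrary classical $L$-operator

Write $R=1+\hbar r+O(\hbar^2)$. Let $\mathfrak R_0$ be a complex algebra with commuting elements $h_k$, and put $\mathcal A=\mathfrak R_0\otimes\mathbb A[\partial_\lambda]$.

A *classical $L$-operator* is a matrix $\mathcal L(u;\lambda)$ over $\mathfrak R_0$, with meromorphic coefficients, such that $\mathcal L_{ij}$ has weight $e_j-e_i$ and $\mathcal L_D=\mathcal L-\widehat D_\lambda$ satisfies
$$[\mathcal L_D^{(1)}(u),\mathcal L_D^{(2)}(v)]=[\mathcal L_D^{(1)}(u)+\mathcal L_D^{(2)}(v),r(u-v;\lambda)]+\sum_kh_k\frac{\partial r(u-v;\lambda)}{\partial\lambda_k}.\tag{3.1}$$
This is the $rLL$-relation of [13], since $\widehat D^{(1)}_\lambda+\widehat D^{(2)}_\lambda$ commutes with $r$. The sum of two classical $L$-operators over different tensor factors is again one, and the Cartan elements add. We define $s_m(u)$ by (1.1).

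### 3.1 $\hbar\to0$ degeneration

Suppose that $\mathfrak R$ is a formal deformation of $\mathfrak R_0$, so that $\mathfrak R=\mathfrak R_0[[\hbar]]$ as a module. If $L=1+\hbar\mathcal L+O(\hbar^2)$ is an $L$-operator, the terms of order $\hbar^2$ in (2.1) give (3.1).

Put $\nabla=\hbar^{-1}(e^{\hbar\partial_u}-1)$. Then $\hbar^{-1}(L_De^{\hbar\partial_u}-1)=\hbar^{-1}(L_D-1)+L_D\nabla$ reduces to $\mathcal L_D+\partial_u$ modulo $\hbar$. Therefore
$$(-\hbar)^{-n}\det\big(1-L_D(u)e^{\hbar\partial_u}\big)=\sum_{m=0}^ns^\hbar_m(u)\nabla^{n-m},\qquad s^\hbar_m=s_m+O(\hbar).\tag{3.2}$$
Each $\hbar^ms_m^\hbar(u)$ is an integer linear combination of the $t_l(u)$.

The degeneration of $K$ is $\mathcal K_{ij}(u)=x_jx_i^{-1}\kappa_{ij}(u;\vartheta)$, where
$$\kappa_{ij}(u;y)=\phi(u,\lambda_{ji})\,y_j\quad(i\ne j),\qquad \kappa_{ii}(u;y)=\zeta(u)y_i+\sum_{l\ne i}\zeta(\lambda_{il})y_l.$$
We call the classical $L$-operator $\sum_{s=1}^M\mathcal K^{(s)}(u-w_s)$ over $\mathcal W^{\otimes M}$ an *oscillator chain*.

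**Lemma 3.1.** *For an oscillator chain, $[s_m(u),s_l(v)]\in\mathcal A\mathfrak h$.*

*Proof.* Theorem 2.1(a) quantizes the chain over $\mathcal W^{\otimes M}[[\hbar]]$, with undeformed product and Cartan elements. By Theorem 2.1(b), every $\hbar$-coefficient of $\hbar^{m+l}[s^\hbar_m(u),s^\hbar_l(v)]$ lies in $\mathcal A\mathfrak h$. Take the coefficient of $\hbar^{m+l}$. ∎

### 3.2 Commutativity without quantization

**Theorem 3.2.** *For every classical $L$-operator, $[h_k,s_m(u)]=0$ and $[s_m(u),s_l(v)]\in\mathcal A\mathfrak h$.*

*Proof.* Every term of the determinant has weight zero, which gives the first claim.

Let $\mathbb F$ be the field of meromorphic functions of $(u,v,\lambda)$. Call the entries of the derivatives $\partial_u^a\mathcal L_D(u)$ and $\partial_v^a\mathcal L_D(v)$, $a\ge0$, *letters*. The commutator of two letters is an $\mathbb F$-linear combination of letters, the $h_k$ and $1$, with coefficients independent of $\mathcal L$. For letters with different arguments, this follows by differentiating (3.1). For equal arguments, multiply (3.1) by $u-v$ and take Taylor coefficients along $u=v$. The commutators of a letter with $h_k$ and with an element of $\mathbb F$ are also given by universal formulas.

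Order the letters and place the $h_k$ after them. The usual reordering, by induction on the length of a word and its number of inversions, gives a finite expression
$$[s_m(u),s_l(v)]=\sum_\alpha c_\alpha X^\alpha+\sum_kC_kh_k.\tag{3.3}$$
Here the $X^\alpha$ are distinct ordered monomials in the letters, and the $c_\alpha\in\mathbb F$ do not depend on $\mathcal L$. We show that all $c_\alpha$ vanish.

Suppose not. Let $c$ be the top degree part of $\sum c_\alpha X^\alpha$, regarded as a commutative polynomial. For an oscillator chain, filter $\mathcal A$ by the degree in the $\vartheta^{(s)}_k$ and $\partial_{\lambda_k}$. The algebra has a basis of ordered monomials with the $h_k$ on the right. So Lemma 3.1 implies that $c$, evaluated on the symbols of the letters, vanishes on $h=0$.

Fix a generic point $(u_0,v_0,\lambda^0)$ at which $c$ is defined and nonzero. Set the symbols of the $\partial_{\lambda_k}$ to zero. Let $J$ be the finite-dimensional space whose coordinates are the $h_k$ and all letters up to the highest derivative order occurring in $c$. A site with parameters $(w,x,\vartheta)$ contributes a vector of $J$, linear in $\vartheta$, and the contributions of different sites add.

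These vectors span $J$. To see this, first subtract $\sum_{l\ne i}\zeta(\lambda^0_{il})h_l$ from the undifferentiated diagonal letters. The matrices $(x_jx_i^{-1}\vartheta_j)$ span all matrices. An off-diagonal entry of such a matrix enters with the coefficients
$$\partial^a\phi(u_0-w,\lambda^0_{ji}),\qquad\partial^a\phi(v_0-w,\lambda^0_{ji}),$$
and a diagonal entry with the coefficients $\partial^a\zeta(u_0-w)$, $\partial^a\zeta(v_0-w)$ and $1$. Each list consists of linearly independent functions of $w$, as their poles show.

Choose finitely many sites whose vectors span $J$. Rescaling their $\vartheta$'s produces every vector of $J$, in particular arbitrary values of the letters together with $h=0$. Hence $c$ is zero at $(u_0,v_0,\lambda^0)$, a contradiction. ∎

### 3.3 The exactly commuting characteristic polynomial

For $\sigma\in S_n$ put $\nu^{\sigma,j}=\sum_{l>j}(e_l-e_{\sigma(l)})$. Fix $w\in\mathbb C$ and define
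$$\widehat Q=\sum_{\sigma\in S_n}(-1)^\sigma\mathop{\overrightarrow{\prod}}_{1\le j\le n}\Big(\partial_u+\mathcal L_D(u)+\kappa(u-w;\nu^{\sigma,j}-h)\Big)_{\sigma(j)j}=\sum_{m=0}^n\hat s_m(u)\,\partial_u^{\,n-m}.\tag{3.4}$$
The index $j$ increases from left to right.

**Theorem 3.3.** *For every classical $L$-operator,*
$$[\hat s_m(u),\hat s_l(v)]=0,\qquad\hat s_m(u)\equiv s_m(u)\pmod{\mathcal A\mathfrak h}.$$

*Proof.* Lemma 2.3 holds with $\mathcal A$ in place of $\mathfrak A$. Let $Q'$ be the characteristic polynomial of $\mathcal L(u)+\mathcal K(u-w)$. The proof of Theorem 2.4, with Theorem 3.2 in place of Theorem 2.1(b), gives both claims for the coefficients of $\varepsilon(Q')$.

It remains to see that $\varepsilon(Q')=\widehat Q$. In the term of $Q'$ indexed by $\sigma$, let $Y$ be the product of the factors to the right of column $j$. Then $[h'_k,Y]=\nu^{\sigma,j}_kY$, so
$$\vartheta_kY=Yh'_k+(\nu_k^{\sigma,j}-h_k)Y.$$
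Thus $\varepsilon(x^\mu\vartheta_kY)=(\nu_k^{\sigma,j}-h_k)\varepsilon(Y)$. Since $\varepsilon$ is left $\mathcal A$-linear, induction over the columns gives (3.4). ∎

## 4 Maximal commutative families for the elliptic Gaudin model

### 4.1 Elliptic Gaudin model

Let $f(z)=\prod_s(z-v_s)^{n_s}$ have degree $N$, with the $v_s$ distinct modulo $\Gamma$. Put $\mathfrak g_f=\mathfrak{gl}_n\otimes\mathbb C[z]/(f)$. A function holomorphic near the $v_s$ defines an element of $\mathbb C[z]/(f)$. The Gaudin $L$-operator over $U(\mathfrak g_f)$ is
$$\mathcal L_{ij}=e_{ji}\otimes\phi(u-z,\lambda_{ji})\quad(i\ne j),\qquad\mathcal L_{ii}=e_{ii}\otimes\zeta(u-z)+\sum_{l\ne i}\zeta(\lambda_{il})h_l,\tag{4.1}$$
where $h_l=e_{ll}\otimes1$. For this matrix, (3.1) is the classical dynamical Yang–Baxter equation reduced modulo $f(z)$; see [13, Subsections 3.2, 3.3].

For example, let all poles be simple. Then the residues of $\frac12\hat s_1^2-\hat s_2$ at the $v_s$ are the exactly commuting operators
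$$-\sum_ie^{(s)}_{ii}\partial_{\lambda_i}+\sum_{i,j}e^{(s)}_{ij}\Big(\sum_{t\ne s}\phi_{ij}(v_s-v_t)\,e_{ji}^{(t)}-\phi_{ij}(v_s-w)\,h_j\Big),$$
where $\phi_{ii}=\zeta$ and $\phi_{ij}(u)=\phi(u,\lambda_{ji})$ for $i\ne j$. Without the last term these are the usual KZB Hamiltonians.

The conjecture of [13] concerns (4.1) expanded in a Taylor series in $z$ and mapped by an arbitrary homomorphism $\rho:U(\mathfrak{gl}_n[z,z^{-1}])\to\mathfrak R_0$. If the series sum to a classical $L$-operator, Theorem 3.2 applies directly. For a general algebra $\mathfrak R_0$ we read products of these series degree by degree in $z$.

**Corollary 4.1.** *For every $n$ and every $\rho$, we have $[h_k,s_m(u)]=0$ and $[s_m(u),s_l(v)]\equiv0$ modulo $\mathcal A\mathfrak h$.*

*Proof.* Only $U(\mathfrak{gl}_n[z])$ is involved. For $f=z^{d+1}$, its projection to $U(\mathfrak g_f)$ is bijective in degrees at most $d$. So Theorem 3.2 proves both relations in degree $d$ over $U(\mathfrak{gl}_n[z])$. Now apply $\rho$. ∎

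### 4.2 Symbols and the Hitchin map

To treat $s_m$ and $\hat s_m$ together, add to (4.1) an oscillator chain at points $w_1,\dots,w_M$. All the $v_s$ and $w_s$ are distinct modulo $\Gamma$. Thus $\mathfrak R_0=U(\mathfrak g_f)\otimes\mathcal W^{\otimes M}$, where $N+M\ge1$. Put $\mathsf D=\sum n_s[v_s]$ and $\mathsf W=\sum[w_s]$.

Filter $\mathcal A$ by giving degree one to $\partial_{\lambda_k}$, $\mathfrak g_f$ and $\vartheta_k^{(s)}$. Symbols are functions on a Poisson manifold $X$ with coordinates $(\lambda,p,e,x,\vartheta)$. Here $p_k$ is the symbol of $\partial_{\lambda_k}$, $e\in\mathfrak g_f^*$, and each $x^{(s)}\in(\mathbb C^\times)^n$ is taken up to a scalar. We require $\lambda_{ij}\notin\Gamma$ for $i\neq j$. The submanifold $X_0=\{h=0\}$ is the product of the space of $(\lambda,x)$ and a vector space $Y$.

On $X_0$ the symbol $\Phi$ of $\mathcal L_D$ satisfies
$$\Phi(u+1)=\Phi(u),\qquad\Phi(u+\tau)=e^{2\pi i\lambda}\Phi(u)e^{-2\pi i\lambda},\tag{4.2}$$
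where $\lambda$ is viewed as a diagonal matrix. So $\Phi$ is a meromorphic endomorphism of a sum $\mathcal E=\bigoplus\mathcal E_i$ of pairwise non-isomorphic line bundles of degree zero. Its poles are bounded by $\mathsf D+\mathsf W$. Its residue at $w_s$ has image in the line $\ell_s$ spanned by $(1/x^{(s)}_i)_i$. Let $\mathcal Q$ be the sheaf of endomorphisms with such poles.

The principal parts of $\Phi$ at the $v_s,w_s$ are parametrized by $(e,x,\vartheta)$ and do not depend on $\lambda$. The sum of the residues of $\Phi_{kk}$ is $h_k$. The holomorphic endomorphisms of $\mathcal E$ are the constant diagonal matrices. Hence $Y\cong H^0(\mathcal Q)$ for each $(\lambda,x)$.

Write $\det(y+\Phi)=\sum_m\chi_m(\Phi)y^{n-m}$. Then $\chi_m(\Phi(u))$ is the degree $m$ symbol of $s_m(u)$. Since the residues at the $w_s$ have rank at most one, we obtain a map
$$H=(\chi_1,\dots,\chi_n):X_0\to B=\bigoplus_{m=1}^nH^0\big(\mathcal O(m\mathsf D+\mathsf W)\big),\qquad b=\dim B=\tfrac12Nn(n+1)+Mn.$$

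A matrix is *regular* if its eigenspaces are one-dimensional. Non-regular matrices form a closed cone of codimension three. We call $\Phi$ *regular* if two conditions hold:

- At each $u_0\notin\mathsf W$, the matrix $Z=(u-u_0)^d\Phi$ has a regular value, where $d$ is the multiplicity of $u_0$ in $\mathsf D$.
- At each $w_s$, for some constant $y_0$, the matrix $Z=(y_0+\Phi)^{-1}$ is holomorphic with a regular value, and $\det Z$ has a simple zero.

**Proposition 4.2.** *The map $H$ is a submersion wherever $\Phi$ is regular.*

*Proof.* Let $\mathcal T$ be the sheaf of endomorphisms $\Psi$ with poles bounded by $\mathsf D+\mathsf W$ whose residue at each $w_s$ is tangent, at $\operatorname{res}_{w_s}\Phi$, to the manifold of rank one matrices. We claim that the sequence
$$\mathcal End\,\mathcal E\xrightarrow{[\Phi,\cdot]}\mathcal T\xrightarrow{d\chi}\bigoplus_m\mathcal O(m\mathsf D+\mathsf W)\to0\tag{4.3}$$
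is exact. At a regular matrix $Z$, the differentials $d\chi_m$ are independent and their common kernel is $[Z,\mathfrak{gl}_n]$. The ranks are locally constant, so the same holds for holomorphic germs. This proves exactness away from $\mathsf W$.

At $w_s$, put $t=u-w_s$. The Smith normal form of $Z$ is $\operatorname{diag}(t,1,\dots,1)$. It shows that $\Psi\mapsto\delta Z=-Z\Psi Z$ identifies the germs of $\mathcal T$ with the holomorphic $\delta Z$ for which $\delta\det Z$ vanishes at $t=0$. Moreover,
$$\chi_m(Z)=\chi_{n-m}(y_0+\Phi)/\chi_n(y_0+\Phi),$$
and the denominator has a simple pole. So variations of the $\chi_m(\Phi)$ with at most simple poles correspond bijectively to holomorphic variations of the $\chi_m(Z)$ for which $\delta\det Z$ vanishes at $t=0$. Exactness for $Z$ now gives exactness of (4.3).

Let $\beta\in B$ and choose $u_0\notin\mathsf D+\mathsf W$. By Serre vanishing, $\beta=d\chi(\Psi)$ for a global section $\Psi$ of $\mathcal T$ with a pole allowed at $u_0$. By (4.3), $\Psi-[\Phi,\xi]$ is holomorphic at $u_0$ for some meromorphic germ $\xi$.

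Using derivatives of $\phi(u-u_0,\lambda_{ji})$ and $\zeta(u-u_0)$, replace $\xi$ by a global $1$-periodic matrix with the same principal part and with poles only on $u_0+\Gamma$. It satisfies
$$\xi(u+\tau)=e^{2\pi i\lambda}\xi(u)e^{-2\pi i\lambda}+2\pi i\dot\lambda$$
for a constant diagonal matrix $\dot\lambda$. Then $\Psi'=\Psi-[\Phi,\xi]$ has no pole at $u_0$, and $d\chi(\Psi')=\beta$. It also satisfies the linearization of (4.2) in the direction $\dot\lambda$.

Hence $\Psi'-\partial_{\dot\lambda}\Phi$ is a global section of $\mathcal T$. Its principal parts come from a variation of $(e,x,\vartheta)$, which preserves $h=0$ by the residue theorem. What remains is a constant diagonal matrix, that is, a variation of $p$. Thus $\Psi'$ comes from a tangent vector to $X_0$. ∎

**Proposition 4.3.** *Suppose that $N\ge1$ or $M>n$. For a dense set of $(\lambda,x)$, the non-regular $\Phi$ lie in a subvariety of codimension at least two in $Y$.*

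*Proof.* The evaluation map $Y\to\mathcal Q|_{u_0}$ is onto whenever $H^1(\mathcal Q(-u_0))=0$. We first treat points with this property.

For such a point $u_0\notin\mathsf W$, failure of regularity has codimension three. As $u_0$ varies, these sets fill a set of codimension at least two.

At $w_s$, take a frame whose first vector spans $\ell_s$, and put $\iota=\operatorname{diag}(t,1,\dots,1)$. The fibre of $\mathcal Q$ is the space of values $G=(\iota\Phi)(w_s)$. We have $Z=(y_0\iota+\iota\Phi)^{-1}\iota$. So regularity holds unless the pencil $y\iota(w_s)+G$ has corank at least two for some $y$, or is singular for all $y$. The first condition has codimension at least three. The second implies $G_{11}=\det G=0$, which has codimension two.

It remains to examine the cohomology. The sheaf $\mathcal Q$ contains $(\mathcal End\,\mathcal E)(\mathsf D)$ with torsion quotient. So for $N\ge2$ we have $H^1(\mathcal Q(-u_0))=0$ at every point.

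For $N=1$ the only possible exceptions are $v_1$ and the points $v_1+\lambda_{ij}$, $i\neq j$. For generic $\lambda$ they are distinct and lie outside $\mathsf W$. At $v_1+\lambda_{ij}$ the image of the evaluation map contains a hyperplane, so the codimension is still at least two. At $v_1$ the image contains all matrices with zero diagonal. In particular it contains the plane spanned by a nilpotent Jordan block of size $n$ and its transpose. This plane meets the non-regular cone only at zero, which again gives codimension at least two.

For $N=0$, Serre duality shows that $H^1(\mathcal Q(-u_0))\ne0$ only if some nonzero $\psi:\mathcal E\to\mathcal E_i(u_0)$ kills all the lines $\ell_s$. The components of $\psi$ are sections of distinct line bundles of degree one, so nonzero components have distinct zeros. If only one component is nonzero, $\psi$ kills at most one $\ell_s$. Otherwise $\psi$ vanishes nowhere and imposes one condition on each of the $M$ lines. The pairs $(u_0,\mathbb C\psi)$ form a variety of dimension $n<M$. Hence no such $\psi$ exists for generic lines. ∎

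### 4.3 Maximal commutativity

Let $\mathcal N=\{a\in\mathcal A:\mathfrak ha\subset\mathcal A\mathfrak h\}$. The algebra $\mathcal A$ is the direct sum of its weight spaces. So $\mathcal N/\mathcal A\mathfrak h$ is the weight zero part of $\mathcal A/\mathcal A\mathfrak h$, and its symbols are weight zero functions on $X_0$.

For each $m$ choose $mN+M$ points outside $\mathsf D+\mathsf W$ at which evaluation gives coordinates on $H^0(\mathcal O(m\mathsf D+\mathsf W))$. Let $I_1,\dots,I_b$ be the values of the $s_m$ at these points. Their symbols $H_1,\dots,H_b$ restrict on $X_0$ to the components of $H$.

**Theorem 4.4.**

(a) *If $N\ge1$ or $M>n$, the values of the $s_m(u)$ generate a maximal commutative subalgebra of $\mathcal N/\mathcal A\mathfrak h$. It is the polynomial algebra on $I_1,\dots,I_b$.*

(b) *If $N\ge1$ or $M\ge n$, and $w\notin\mathsf D+\mathsf W$, the values of the $\hat s_m(u)$ generate a maximal commutative subalgebra of $\mathcal A$. It is the polynomial algebra on $b+n$ of these values.*

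*In particular, both statements hold for the Gaudin model (4.1) with any nonconstant $f$.*

*Proof.* (a) By Propositions 4.2 and 4.3, the $dH_a$ are generically independent on $X_0$. So the $I_a$ are algebraically independent. Let $F$ be the symbol of an element commuting with all $I_a$. It suffices to show that $F\in\mathbb C[H_1,\dots,H_b]$. Induction on the filtration then shows that the centralizer of the $I_a$ is $\mathbb C[I_1,\dots,I_b]$, and this centralizer contains every $s_m(u)$.

Identify $\mathfrak g_f^*$ with $\mathfrak g_f$ by the form $\sum_s\operatorname{res}_{v_s}\operatorname{tr}(AA')\,dz/f$. The cyclic permutation matrix has zero diagonal, and its centralizer in $\mathfrak g_f$ has dimension $Nn$. Each oscillator site has Poisson corank one. Hence at a generic point of $X_0$ the Poisson tensor of $X$ has corank at most $Nn+M$. An isotropic space of covectors there has dimension at most
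$$\tfrac12\big(2n+Nn^2+M(2n-1)+Nn+M\big)=n+b.$$
Extend $F$ to a weight zero function on $X$. Along $X_0$ the covectors $dh_k$, $dH_a$ and $dF$ span an isotropic space, and the first $n+b$ of them are generically independent. Therefore, on $X_0$,
$$dF=\sum_ag_a\,dH_a.\tag{4.4}$$

Let $\mathbb K$ be the field of meromorphic functions of $(\lambda,x)$. We prove by induction on the degree that every homogeneous $F\in\mathbb K[Y]$ satisfying (4.4) lies in $\mathbb C[H_1,\dots,H_b]$.

By Cramer's rule $g_a\in\mathbb K(Y)$, and its reduced denominator divides all maximal minors of the Jacobian of $H$. A denominator of positive degree would give, for generic $(\lambda,x)$, a hypersurface of critical points in $Y$. Propositions 4.2 and 4.3 exclude this. Hence $g_a\in\mathbb K[Y]$, and it is homogeneous of degree $\deg F-\deg H_a$.

If $\deg F=0$, then $dF=0$ and $F$ is constant. In general, (4.4) says that near a generic point $F=\varphi(H)$ for a holomorphic function $\varphi$. Then $g_a=(\partial_a\varphi)(H)$ also satisfies a relation of the form (4.4). By induction $g_a\in\mathbb C[H_1,\dots,H_b]$. Euler's identity
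$$(\deg F)\,F=\sum_a(\deg H_a)\,g_aH_a$$
completes the induction.

(b) Add an oscillator site at $w$, and mark the resulting objects by primes. By Lemma 2.3, $\varepsilon$ induces an algebra homomorphism $\mathcal N'/\mathcal A'\mathfrak h'\to\mathcal A$. It is an isomorphism: its inverse sends an element $a$ of weight $\nu$ to $ax^{-\nu}$. It takes $s'_m$ to $\hat s_m$, so (b) is (a) with $M+1$ sites. ∎

**Corollary 4.5.** *In the setting of Theorem 4.4(b), let $L=1+\hbar\mathcal L+O(\hbar^2)$ be an $L$-operator over a formal deformation of $\mathfrak R_0$. Then the centralizer of all $\hat t_m(u)$ in $\mathfrak A$ is a maximal commutative subalgebra $\mathbb C[J_1,\dots,J_{b+n}][[\hbar]]$. Each $J_a$ is a $\mathbb C[\hbar^{-1}]$-linear combination of values of the $\hat t_m$. This applies in particular to any product of $M\ge n$ oscillator $L$-operators at distinct points.*

*Proof.* Apply $\varepsilon$ to (3.2) for $L'$. This gives combinations $J_a\in\mathfrak A$ of the stated form which reduce to the generators in Theorem 4.4(b). They commute with all $\hat t_m(u)$ by Theorem 2.4. An element commuting with the $J_a$ is, modulo $\hbar$, a polynomial in them. Subtract this polynomial, divide by $\hbar$ and repeat. ∎

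### 4.4 The obstruction to preserving weights

In this subsection $M=0$ and $f$ has $N\ge3$ simple roots, so $\mathfrak R_0=U(\mathfrak{gl}_n)^{\otimes N}$. The obstruction is topological: an orbit of a Cartan circle is contractible inside a fibre of $H$.

**Lemma 4.6.** *For every sufficiently small $\lambda^0$ with distinct coordinates, there is a smooth map $\gamma:SU(n)\to X_0\cap\{\lambda=\lambda^0\}$ with the following properties. Its image lies in one fibre of $H$. Along $\gamma$, the map $H$ is a submersion and the residues of $\Phi$ are regular. Finally, $\gamma(gd)=d^{-1}\gamma(g)d$ for diagonal $d$.*

*Proof.* For a small matrix $\Lambda$, let $Y_\Lambda$ be the space of solutions of (4.2), with $\Lambda$ in place of $\lambda$, whose poles are bounded by $\mathsf D$. The corresponding first cohomology vanishes, so these spaces form a holomorphic vector bundle. Its fibre at zero is $Y_0=\mathfrak{gl}_n\otimes H^0(\mathcal O(\mathsf D))$. A generic $\Phi_0\in Y_0$ is regular, by the count in Proposition 4.3.

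For generic $\Phi_0$, the matrices $\Phi_0(u)^k$, over all $u$ and $k$, also span $\mathfrak{gl}_n$. This condition is Zariski open, so one example suffices. Take a point $u_1$ with $N[u_1]\sim\mathsf D$ and sections $a_+,a_0,a_-$ of $\mathcal O(\mathsf D)$ vanishing there to orders $0,1,N$. Put
$$\Phi_0=a_+\mathsf e+a_0\mathsf h+a_-\mathsf f$$
for a principal $\mathfrak{sl}_2$-triple. Under this triple $\mathfrak{gl}_n=\bigoplus_{k<n}V_k$, with $\dim V_k=2k+1$.

The $V_k$-component of $\Phi_0(u)^k$ commutes with the regular matrix $\Phi_0(u)$, so it is a polynomial in that matrix. Its coordinates in a weight basis are the harmonic polynomials of degree $k$ in $a_+,a_0,a_-$. Up to nonzero factors they have the form
$$a_\pm^ja_0^{k-j}\big(1+O(a_+a_-/a_0^2)\big),\qquad 0\le j\le k.$$
These $2k+1$ sections have distinct orders at $u_1$. So the values of this component span $V_k$, as required.

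For a generic $\Phi_0$, repeat the proof of Proposition 4.2 with $\lambda=0$. We may add to $\xi$ any germ $\Phi_0^k\,(u-u_0)^{-j}$, and the residues of these germs span $\mathfrak{gl}_n$. So we may assume that $\xi$ has no residue, and then extend it to an elliptic matrix. Thus $H|_{Y_0}$ is a submersion at $\Phi_0$.

The implicit function theorem gives $\Phi_\Lambda\in Y_\Lambda$, holomorphic in small $\Lambda$, with $H(\Phi_\Lambda)=H(\Phi_0)$. Put $\gamma(g)=g^{-1}\Phi_{g\lambda^0g^{-1}}\,g$. The submersion and regularity conditions are open and invariant under conjugation, so they hold along $\gamma$. ∎

**Theorem 4.7.** *There are no elements $\tilde I_a\equiv I_a\pmod{\mathcal A\mathfrak h}$, $1\le a\le b$, which commute with each other and with all $h_k$.*

No bound on the order of the $\tilde I_a$ is assumed.

*Proof.* Suppose they exist. We construct a single-valued angle variable along $\gamma$, which is impossible.

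Choose a weight basis of $\mathfrak g_f$ ending with $h_1,\dots,h_n$. Write elements of $\mathcal A$ in ordered monomials, and replace each generator of degree one by $\eta^{-1}$ times its symbol. The product becomes a star product $*$, a power series in $\eta$ of bidifferential operators with polynomial coefficients. It therefore extends to formal Laurent series of holomorphic germs on $X$.

Let $\xi_a$ and $\xi'_k$ be the Hamiltonian vector fields of $H_a$ and $h_k$. Then
$$F*h_k=Fh_k,\qquad[h_k,F]_*=\eta\,\xi'_kF.$$
Multiply each pair $I_a,\tilde I_a$ by a power of $\eta$ so that $I_a=H_a+O(\eta)$. We have
$$[I_a,I_{a'}]_*=\eta\sum_kC_{aa'k}h_k,\qquad\tilde I_a=I_a+\sum_kA_{ak}h_k,$$
with coefficients of weight zero. The $C_{aa'k}$ are polynomials in $\eta$, and the $A_{ak}$ are Laurent polynomials. Take $\gamma$ from Lemma 4.6, with $\lambda^0$ outside the poles of all these functions.

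The quotient by the left ideal generated by the $h_k$ is restriction to $X_0$. On this quotient the operators $\mathcal D_a=\eta^{-1}[I_a,\cdot]_*=\xi_a+O(\eta)$ are well defined and commute with the $\xi'_k$. Moreover,
$$[\mathcal D_a,\mathcal D_{a'}]\varphi=\sum_kC_{aa'k}*\xi'_k\varphi,\qquad\mathcal D_aA_{a'k}-\mathcal D_{a'}A_{ak}=-C_{aa'k}.\tag{4.5}$$
The second identity is the part of $[\tilde I_a,\tilde I_{a'}]_*=0$ linear in $h$.

Near $\gamma$ the Poisson corank is $Nn$, so the $dH_a$ and $dh_k$ span a maximal isotropic space. Hence the $\xi_a$ and $\xi'_k$ span the tangent spaces to the fibres of $H$, which have dimension $n+b-Nn$.

The Casimir functions $\chi_m(\operatorname{res}_{v_s}\Phi)$ span a subspace of $B^*$ of dimension $Nn-1$. The corresponding combinations of the $\xi_a$ lie in the span of the $\xi'_k$. From now on, restrict $a$ to $b-Nn+1$ indices whose $H_a$ span a complement of that subspace. Then the $\xi_a$ and $\xi'_1,\dots,\xi'_{n-1}$ form a frame of the fibres, and $\sum_k\xi'_k=0$.

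A *function along $\gamma$* will mean a section of $\gamma^{-1}\mathcal O_{X_0}$ over $SU(n)$. A fibrewise closed $1$-form along $\gamma$ has a fibrewise primitive along $\gamma$. Indeed, local primitives are unique up to germs on $B$ at the single point $H(\gamma)$, and $SU(n)$ is simply connected.

Put $c=e_1-e_2$. For a Laurent series $\varphi$ of functions along $\gamma$, define
$$P_a=\mathcal D_a\varphi+\sum_kc_kA_{ak},\qquad P'_k=\xi'_k\varphi-c_k.$$
Then $\sum_kP'_k=0$, and (4.5) gives
$$\mathcal D_aP_{a'}-\mathcal D_{a'}P_a=\sum_kC_{aa'k}*P'_k,\qquad\xi'_kP_a=\mathcal D_aP'_k,\qquad\xi'_kP'_l=\xi'_lP'_k.$$
Suppose that all $P_a$ and $P'_k$ are $O(\eta^j)$. Their coefficients of $\eta^j$ are the values of a fibrewise $1$-form on the fields $\xi_a,\xi_k'$. Since $[\xi_a,\xi_{a'}]=\sum_kC_{aa'k}|_{\eta=0}\,\xi'_k$, the three identities say that this form is closed. Subtracting $\eta^j$ times its primitive from $\varphi$ makes all $P_a$ and $P'_k$ of order $\eta^{j+1}$.

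Start with $\varphi=0$. After finitely many steps we have $P'_k=O(\eta)$. The coefficient $\varphi_0$ of $\eta^0$ then satisfies $(\xi'_1-\xi_2')\varphi_0=2$. So the single-valued function $g\mapsto\varphi_0(\gamma(g))$ has a constant nonzero derivative along the circle $\operatorname{diag}(e^{it},e^{-it},1,\dots,1)$. This is a contradiction. ∎

## 5 Conclusion

The commutativity theorem of [13] follows from the $rLL$-relations alone, and formula (3.4) lifts its family to an exactly commuting one. For the Gaudin model with poles of any order, neither family can be enlarged. By Theorem 4.7, exact commutativity in general requires giving up commutation with the Cartan elements.

Some cases are not settled here. Maximality for the elliptic quantum group is proved only for formal $\hbar$. Pure oscillator chains shorter than those in Theorem 4.4 are not treated, and Theorem 4.7 does not cover one or two poles, or multiple poles.
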